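# Simpson's rule for fractional Brownian motion with H = 1/10: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harnett and Nualart proved that the Simpson sums of fractional Brownian motion with $H=1/10$ converge in law, with a correction term driven by an independent Brownian motion. We give a short, self-contained proof based on one first-order integration-by-parts formula for a Gaussian density. It uses no Wiener chaos, multiple Skorohod integrals, Meyer inequalities or blocking argument, and it assumes no central limit theorem. It applies to every $f\in C^{11}(\mathbb R)$, without growth conditions. The same formula also gives functional convergence for all symmetric quadrature rules.

## 1. Introduction

Let $B$ be a fractional Brownian motion with Hurst parameter $H$, that is, a continuous centered Gaussian process with
$$\mathbb E[B_sB_u]=\tfrac12\big(s^{2H}+u^{2H}-|s-u|^{2H}\big).$$
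For $n\ge1$ and $j\ge0$ put
$$\Delta_j=B_{(j+1)/n}-B_{j/n},\qquad M_j=\tfrac12\big(B_{j/n}+B_{(j+1)/n}\big).$$
The Simpson sum of $f'$ is
$$S_n(t)=\sum_{j=0}^{\lfloor nt\rfloor-1}\frac16\Big(f'(B_{j/n})+4f'(M_j)+f'(B_{(j+1)/n})\Big)\Delta_j .$$
Define
$$\kappa_q=\sum_{p\in\mathbb Z}\big(|p+1|^{1/5}-2|p|^{1/5}+|p-1|^{1/5}\big)^q,\qquad \beta=\sqrt{5!\,2^{-5}\kappa_5+75\kappa_3}.$$
Throughout, $W$ is a standard Brownian motion independent of $B$.

**Theorem 1.** *Let $H=1/10$, $t\ge0$ and $f\in C^{11}(\mathbb R)$. For all $s_1,\dots,s_m\ge0$,*
$$\big(B_{s_1},\dots,B_{s_m},S_n(t)\big)\xrightarrow{\ \mathcal L\ }\Big(B_{s_1},\dots,B_{s_m},\ f(B_t)-f(0)+\frac{\beta}{2880}\int_0^tf^{(5)}(B_s)\,dW_s\Big).$$

Equivalently, $S_n(t)$ converges stably with respect to $\sigma(B)$. Denoting its limit by $\int_0^tf'(B_s)\,d^SB_s$, we obtain the change-of-variable formula
$$f(B_t)\overset{\mathcal L}{=}f(0)+\int_0^tf'(B_s)\,d^SB_s-\frac\beta{2880}\int_0^tf^{(5)}(B_s)\,dW_s .$$
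The theorem of Harnett and Nualart [4, Theorem 3.3] is the case $m=1$, $s_1=t$, for $f\in C^\infty$ such that $f$ and all its derivatives have moderate growth.

### Previous proofs

Gradinaru, Nourdin, Russo and Vallois [2] identified the critical Hurst parameters of symmetric quadrature rules. Nourdin, Réveillac and Swanson [8] treated the critical trapezoidal case $H=1/6$. For Simpson's rule, Taylor's formula reduces the problem to the weighted sum $\sum_jf^{(5)}(M_j)\Delta_j^5$. This sum has been handled in two ways.

1. Harnett and Nualart [4] approximate it by Skorohod integrals of orders 3 and 5. They extend a stable limit theorem of Nourdin and Nualart [6] and verify its hypotheses, which involve Malliavin derivatives up to order 5.

2. Binotto, Nourdin and Nualart [1] freeze the weight on large blocks, apply a stable version of the Breuer–Major theorem, and bound the freezing error by Malliavin calculus. They obtain functional convergence for all symmetric rules. For Simpson's rule they assume $f\in C^{45}$ with growth conditions. Harnett, Jaramillo and Nualart [3] reduce this to $f\in C^{18}$ and cover other self-similar processes.

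The simplest earlier argument I know is the version of the second method due to Nualart and Zeineddine [10], which treats weighted odd powers for all $H<1/2$. It requires the stable Breuer–Major theorem, an expansion into multiple Skorohod integrals, Meyer's inequalities, and a double limit over two partitions. The rough-path approach of Liu and Tindel [5] to weighted sums also starts from a limit theorem for unweighted sums and uses blocks.

### What is new

The contribution is a proof that needs none of these tools. We integrate by parts in a single increment, keeping the odd power whole and the weight unfrozen. This produces one main term, which obeys a law of large numbers, and one nontrivial error term. The error term is controlled by a crude almost-orthogonality bound, Lemma 3, which follows from the same formula. That bound loses a factor $n^H$, but square-summability of the covariances gains $n^{-2H}$.

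Sections 2–4 contain the entire proof of Theorem 1. Section 5 is an optional complement, which recovers the functional theorem of [1] with fewer derivatives than [1] or [3] require. We do not treat the other processes of [3] or the range $H\ge1/4$ of [10].

Several ideas are borrowed, although no result of the cited papers is used. The Taylor reduction and the covariance identity for the midpoint appear in [2, 4], and the localization in [3]. Gaussian integration by parts is the basis of Stein's method. Writing a nonlinear Gaussian sum as a first-order divergence is used in [11] for unweighted sums, and in [9] for weighted quadratic variations with $1/4<H<3/4$. The interpolation in Proposition 5 is a characteristic-function form of that of Nourdin, Nualart and Peccati [7].

## 2. Covariances and integration by parts

In Sections 2 and 3, fix $0<H<1/4$, $t>0$ and an odd integer $r\ge1$. Put $N=\lfloor nt\rfloor$ and $X_j=n^H\Delta_j$, so that $X_j$ is standard normal. Sums over $j$ or $k$ run over $0,\dots,N-1$.

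Constants $C$ may depend on $H,t,r$ and the fixed functions involved, but not on $n$ or on any index. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and $C_b^d$ for the $C^d$ functions that are bounded together with their first $d$ derivatives.

### Covariances

Let
$$w(x)=|x+1|^{2H}-|x|^{2H},\qquad \rho(p)=\tfrac12\big(w(p)-w(p-1)\big),\qquad c_{jk}=\mathbb E[X_jM_k].$$
The covariance formula for $B$ gives
$$\mathbb E[X_jX_k]=\rho(j-k),\qquad \mathbb E[X_jB_s]=\tfrac12n^{-H}\big(w(j)-w(j-ns)\big).$$
Because $M_j$ is the midpoint, we also have
$$c_{jj}=\tfrac12n^H\,\mathbb E\big[B_{(j+1)/n}^2-B_{j/n}^2\big]=\tfrac12n^{-H}w(j).$$

By the mean value theorem, $|w(x)|\le C(1+|x|)^{2H-1}$ and $|\rho(p)|\le C(1+|p|)^{2H-2}$. Thus $\sum_{p\in\mathbb Z}|\rho(p)|<\infty$, and $\sum_{p\in\mathbb Z}\rho(p)=0$ by telescoping.

Uniformly in $x\in\mathbb R$, we have $\sum_j|w(j-x)|\le Cn^{2H}$ and, since $H<1/4$, $\sum_jw(j-x)^2\le C$. Consequently
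$$\sum_j|\gamma_j|\le Cn^H,\qquad\sum_j\gamma_j^2\le Cn^{-2H}\tag{1}$$
for each of the three sequences
$$\gamma_j=\mathbb E[X_jB_s],\qquad\gamma_j=c_{jk},\qquad\gamma_j=c_{jj},$$
uniformly in $s$ and $k$. (The second sequence is an average of two sequences of the first kind.)

### Integration by parts

Since $r$ is odd, there is a polynomial $R=R_r$ such that
$$x^re^{-x^2/2}=-\big(R(x)e^{-x^2/2}\big)'.\tag{2}$$
Indeed, take $R_1=1$ and $R_r=x^{r-1}+(r-1)R_{r-2}$. For example, $R_5=x^4+4x^2+8$.

Call $F$ *admissible* if $F=\varphi(B_{s_1},\dots,B_{s_m})$, where $\varphi:\mathbb R^m\to\mathbb C$ is $C^1$ and both $\varphi$ and $\nabla\varphi$ have polynomial growth. Define the directional derivative
$$D_jF=\sum_{l=1}^m\mathbb E[X_jB_{s_l}]\,\partial_l\varphi(B_{s_1},\dots,B_{s_m}).$$
It obeys the product and chain rules, and
$$D_jX_k=\rho(j-k),\qquad D_jM_k=c_{jk}.$$

**Lemma 2.** *For admissible $F$,* $\ \mathbb E[X_j^rF]=\mathbb E[R(X_j)D_jF]$.

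*Proof.* Write $(B_{s_1},\dots,B_{s_m})=Y+X_jv$, where $v_l=\mathbb E[X_jB_{s_l}]$. The vector $Y$ is jointly Gaussian with $X_j$ and uncorrelated with it, hence independent of it. Condition on $Y$ and use (2) to integrate by parts:
$$\int_{\mathbb R} x^r\varphi(Y+xv)\,e^{-x^2/2}dx=\int_{\mathbb R} R(x)\,v\cdot\nabla\varphi(Y+xv)\,e^{-x^2/2}dx.\qquad\square$$

For a function $g$, write $g_j=g(M_j)$ and $g_j'=g'(M_j)$.

**Lemma 3.** *Let $g\in C_b^1$. There is a constant $C$ such that, for all $n$ and all real numbers $b_k$,*
$$\Big\|\sum_kb_k\,g_kX_k^r\Big\|_2^2\le Cn^H\sum_kb_k^2 .$$

*Proof.* Put $\xi_k=g_kX_k^r$. Lemma 2 with $F=g_jg_kX_k^r$ gives
$$|\mathbb E[\xi_j\xi_k]|\le C\big(|c_{jj}|+|c_{jk}|+|\rho(j-k)|\big).$$
By (1), $\sum_j|\mathbb E[\xi_j\xi_k]|\le Cn^H$ for every $k$. Using $|b_jb_k|\le\frac12(b_j^2+b_k^2)$ and symmetry,
$$\sum_{j,k}b_jb_k\,\mathbb E[\xi_j\xi_k]\le\sum_kb_k^2\sum_j|\mathbb E[\xi_j\xi_k]|\le Cn^H\sum_kb_k^2.\qquad\square$$

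## 3. Weighted odd powers

Fix $g\in C_b^2$ and set
$$V_n=n^{-1/2}\sum_jg_jX_j^r .$$

We first define the limiting variance. For $p\in\mathbb Z$, let $\mu_p=\mathbb E[R(X_j)\,rX_{j+p}^{r-1}]$, where $j,j+p\ge0$. This number does not depend on $j$ or $n$, and it is bounded in $p$. By Lemma 2, $\mathbb E[X_j^rX_{j+p}^r]=\rho(p)\mu_p$. Put
$$\sigma_r^2=\sum_{p\in\mathbb Z}\rho(p)\mu_p=\sum_{p\in\mathbb Z}\mathbb E[X_0^rX_{|p|}^r],\qquad A=\sigma_r^2\int_0^tg(B_s)^2\,ds .$$
The series converges absolutely. Its sum is nonnegative, being the limit of $m^{-1}\operatorname{Var}(X_0^r+\dots+X_{m-1}^r)$.

For admissible $F$ put
$$\mathcal DF=n^{-1/2}\sum_jg_jR(X_j)D_jF .$$
The operator $\mathcal D$ obeys the chain rule. Applying Lemma 2 to $g_jF$ and summing over $j$ gives the first identity below. The product rule gives the second:
$$\mathbb E[V_nF]=\mathbb E[K_nF+\mathcal DF],\qquad\mathcal DV_n=\Gamma_n+\mathcal E_n.\tag{3}$$
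Here
$$K_n=n^{-1/2}\sum_jc_{jj}\,g_j'R(X_j),\qquad\Gamma_n=\frac1n\sum_{j,k}\rho(j-k)\,g_jg_k\,R(X_j)\,rX_k^{r-1},$$
$$\mathcal E_n=\frac1n\sum_jg_jR(X_j)T_j,\qquad T_j=\sum_kc_{jk}\,g_k'X_k^r .$$

**Lemma 4.** *In $L^1(\Omega)$, we have $K_n\to0$, $\mathcal E_n\to0$ and $\Gamma_n\to A$.*

*Proof.* By (1), $\|K_n\|_1\le Cn^{H-1/2}$.

For $\mathcal E_n$, use Cauchy–Schwarz, then Lemma 3 for $g'$ with $b_k=c_{jk}$, and then (1):
$$\|\mathcal E_n\|_1\le\frac Cn\sum_j\|T_j\|_2\le C\Big(\frac1n\sum_j\|T_j\|_2^2\Big)^{1/2}\le C\Big(n^{H-1}\sum_k\sum_jc_{jk}^2\Big)^{1/2}\le Cn^{-H/2}.$$

For $\Gamma_n$, group the terms by $p=k-j$. This gives
$$\Gamma_n-A=\sum_{p\in\mathbb Z}\rho(p)\int_0^tZ_{n,p}(s)\,ds,$$
where, with $j=\lfloor ns\rfloor$,
$$Z_{n,p}(s)=g_jg_{j+p}\,R(X_j)\,rX_{j+p}^{r-1}-\mu_p\,g(B_s)^2 .$$
The first term is read as $0$ unless both $j$ and $j+p$ lie in $[0,N)$. Hence
$$\|\Gamma_n-A\|_2\le\sum_{p\in\mathbb Z}|\rho(p)|\Big(\int_0^t\!\!\int_0^t\mathbb E[Z_{n,p}(s)Z_{n,p}(u)]\,ds\,du\Big)^{1/2}.$$
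We have $\|Z_{n,p}(s)\|_2\le C$ uniformly in $n,p,s$. By dominated convergence, it suffices to show that the integrand tends to $0$ for fixed $p$ and fixed $s\ne u$ in $(0,t)$.

Let $j=\lfloor ns\rfloor$ and $k=\lfloor nu\rfloor$, and define the centered variables $Q_j=R(X_j)\,rX_{j+p}^{r-1}-\mu_p$. Since $g$ is bounded and Lipschitz, $Z_{n,p}(s)-g(B_s)^2Q_j\to0$ in $L^2$, and likewise at $u$. Consider the three jointly Gaussian pairs
$$(B_s,B_u),\qquad(X_j,X_{j+p}),\qquad(X_k,X_{k+p}).$$
The law of each pair does not depend on $n$. The covariances between different pairs tend to $0$, by (1) and because $|j-k|\to\infty$. So the pairs converge jointly in law to independent pairs, with all moments bounded. As $Q_j$ is centered, it follows that $\mathbb E[g(B_s)^2g(B_u)^2Q_jQ_k]\to0$. $\square$

**Proposition 5.** *Let $U=\varphi(B_{s_1},\dots,B_{s_m})$, where $\varphi$ is real-valued and $C^1$ with bounded gradient. Then*
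$$\mathbb E\,e^{iU+iV_n}\longrightarrow\mathbb E\,e^{iU-A/2}.$$

*Proof.* Let $A_n=\sigma_r^2\,n^{-1}\sum_kg_k^2$. These variables are uniformly bounded and converge almost surely to $A$, by continuity of $B$. For $\theta\in[0,1]$ put
$$F_\theta=\exp\Big(iU+i\theta V_n-\tfrac12(1-\theta^2)A_n\Big).$$
Then $F_\theta$ is admissible and $|F_\theta|\le1$. By (3) and the chain rule,
$$\begin{aligned}
\frac d{d\theta}\mathbb EF_\theta&=\mathbb E\big[(iV_n+\theta A_n)F_\theta\big]\\
&=\mathbb E\Big[F_\theta\Big(\theta(A_n-\Gamma_n-\mathcal E_n)+iK_n-\mathcal DU-\tfrac i2(1-\theta^2)\mathcal DA_n\Big)\Big].
\end{aligned}$$
Therefore
$$|\mathbb EF_1-\mathbb EF_0|\le\|A_n-\Gamma_n\|_1+\|\mathcal E_n\|_1+\|K_n\|_1+\|\mathcal DU\|_1+\|\mathcal DA_n\|_1 .$$
The first three terms tend to $0$ by Lemma 4. For the last two, note that
$$|D_jU|\le C\sum_{l=1}^m|\mathbb E[X_jB_{s_l}]|,\qquad|D_jA_n|\le\frac Cn\sum_k|c_{jk}|.$$
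By (1), each of these bounds sums over $j$ to at most $Cn^H$. So the last two terms are $O(n^{H-1/2})$. Finally, $\mathbb EF_1=\mathbb Ee^{iU+iV_n}$ and $\mathbb EF_0\to\mathbb Ee^{iU-A/2}$. $\square$

## 4. Proof of Theorem 1

Let $H=1/10$. The case $t=0$ is trivial, so assume $t>0$.

**The constant.** Wick's formula gives
$$\mathbb E[X_0^5X_{|p|}^5]=120\rho(p)^5+600\rho(p)^3+225\rho(p).$$
Indeed, the numbers of pairings with five, three and one mixed pairs are $5!$, $\binom53^2\,3!$ and $(5\cdot3)^2$. Since $\sum_p\rho(p)=0$ and $\kappa_q=\sum_p(2\rho(p))^q$, we obtain
$$\sigma_5^2=5!\,2^{-5}\kappa_5+75\kappa_3=\beta^2 .$$

**Localization.** Let $Y$ be a real linear combination of $B_{s_1},\dots,B_{s_m}$, and let $\lambda\in\mathbb R$. Given $B$, the integral $\int_0^tf^{(5)}(B_s)\,dW_s$ is centered Gaussian with variance $\int_0^tf^{(5)}(B_s)^2ds$. By Lévy's continuity theorem, we must show that
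$$\mathbb E\,e^{iY+i\lambda S_n(t)}\longrightarrow\mathbb E\exp\Big(iY+i\lambda\big(f(B_t)-f(0)\big)-\frac{\lambda^2\beta^2}{2\cdot2880^2}\int_0^tf^{(5)}(B_s)^2ds\Big).\tag{4}$$
Replace $f$ by a compactly supported $C^{11}$ function that agrees with it on $[-L,L]$. Each side of (4) changes by at most $2\,\mathbb P(\sup_{s\le t}|B_s|\ge L)$. This bound is independent of $n$ and tends to $0$ as $L\to\infty$. We may therefore assume that $f$ has compact support.

**Taylor expansion.** Uniformly in $x$ and $h$,
$$\begin{aligned}
&\frac h6\Big(f'(x-\tfrac h2)+4f'(x)+f'(x+\tfrac h2)\Big)-\Big(f(x+\tfrac h2)-f(x-\tfrac h2)\Big)\\
&\hspace{4cm}=\sum_{r=5,7,9}a_rf^{(r)}(x)h^r+O(|h|^{11}).
\end{aligned}$$
To check this, note that the left side is odd in $h$ and its linear term cancels. For odd $r\ge3$, the coefficient of $f^{(r)}(x)h^r$ is
$$a_r=\frac{2^{1-r}}{(r-1)!}\Big(\frac13-\frac1r\Big),\qquad\text{so that}\quad a_3=0,\quad a_5=\frac1{2880}.$$

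Take $x=M_j$ and $h=\Delta_j=n^{-H}X_j$, and sum over $j$. Writing $V_n^{(r)}=n^{-1/2}\sum_jf^{(r)}(M_j)X_j^r$ and using $5H=1/2$, we get
$$S_n(t)=f(B_{N/n})-f(0)+\frac{V_n^{(5)}}{2880}+a_7n^{-2H}V_n^{(7)}+a_9n^{-4H}V_n^{(9)}+O\Big(\sum_j|\Delta_j|^{11}\Big).$$
Lemma 3 with $b_k=n^{-1/2}$ gives $\|V_n^{(r)}\|_2\le Cn^{H/2}$ for $r=7,9$. Also $\mathbb E\sum_j|\Delta_j|^{11}\le Cn^{-1/10}$. Hence
$$S_n(t)-\Big(f(B_t)-f(0)+\frac{V_n^{(5)}}{2880}\Big)\longrightarrow0\quad\text{in probability}.$$
Now (4) follows from Proposition 5 with
$$r=5,\qquad g=\frac{\lambda f^{(5)}}{2880},\qquad U=Y+\lambda\big(f(B_t)-f(0)\big).$$
This proves Theorem 1. $\blacksquare$

## 5. Complement: functional convergence for all symmetric rules

Let $\nu$ be a symmetric probability measure on $[-\frac12,\frac12]$ other than Lebesgue measure. For $r\ge1$ put
$$a_r=\frac1{(r-1)!}\Big(\int u^{r-1}\,\nu(du)-\int_{-1/2}^{1/2}u^{r-1}\,du\Big).$$
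Then $a_r=0$ when $r=1$ or $r$ is even. Since moments determine $\nu$, there is a least $q$ with $a_q\ne0$, and $q\ge3$ is odd. The trapezoidal, Simpson and Milne rules have $q=3,5,7$. Define
$$S_n^\nu(s)=\sum_{j<\lfloor ns\rfloor}\Delta_j\int f'(M_j+u\Delta_j)\,\nu(du).$$

**Theorem 6.** *If $H=1/(2q)$ and $f\in C^{2q+1}(\mathbb R)$, then in the Skorohod space $D([0,\infty);\mathbb R^2)$,*
$$(B,S_n^\nu)\xrightarrow{\ \mathcal L\ }\Big(B,\ f(B)-f(0)+a_q\sigma_q\int_0^{\cdot}f^{(q)}(B_s)\,dW_s\Big).$$

The corresponding hypothesis is $f\in C^{10q-5}$ with moderate growth in [1], and $f\in C^{4q-2}$ in [3].

*Proof.* Since $H\le1/6$, Sections 2 and 3 apply. The limit is continuous, so it suffices to work on $[0,t]$ for each positive integer $t$. By the same localization as before, we may assume that $f$ has compact support.

For $g\in C_b^2$ and odd $r$, let $V_n(s)=n^{-1/2}\sum_{j<\lfloor ns\rfloor}g_jX_j^r$. The identities (3) remain valid when $g_j,g_j'$ are replaced throughout by $b_jg_j,b_jg_j'$, for deterministic $b_j$. We use two choices of $b_j$.

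*Finite-dimensional distributions.* Given $s_1,\dots,s_m\in[0,t]$ and real $\lambda_1,\dots,\lambda_m$, take
$$b_j=\sum_l\lambda_l\mathbf 1_{\{j<\lfloor ns_l\rfloor\}},\qquad b(s)=\sum_l\lambda_l\mathbf 1_{\{s<s_l\}}.$$
The $b_j$ are uniformly bounded, so all estimates in Section 3 persist. For fixed $p$ and $s\in(0,t)\setminus\{s_1,\dots,s_m\}$, we have $b_{\lfloor ns\rfloor+p}=b(s)$ for large $n$. Thus the proofs of Lemma 4 and Proposition 5 apply to $\sum_l\lambda_lV_n(s_l)$, with $g(B_s)$ replaced by $b(s)g(B_s)$. This shows that
$$\big(B,V_n(\cdot)\big)\longrightarrow\Big(B,\ \sigma_r\int_0^\cdot g(B_s)\,dW_s\Big)\tag{5}$$
in the sense of finite-dimensional distributions.

*Tightness.* Take $b_j=\mathbf 1_I(j)$ for an interval $I\subset\{0,\dots,N-1\}$. Put $\varepsilon=(|I|/n)^{1/2}$ and $V=n^{-1/2}\sum_{j\in I}g_jX_j^r$. By (1), Cauchy–Schwarz and the summability of $\rho$,
$$\|K_n\|_3\le Cn^{-1/2}\sum_{j\in I}|c_{jj}|\le C\varepsilon,\qquad\|\Gamma_n\|_{3/2}\le C\varepsilon^2 .$$
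By Hölder's inequality, Lemma 3 and (1),
$$\|\mathcal E_n\|_{3/2}\le\frac Cn\sum_{j\in I}\|T_j\|_2\le\frac{C|I|^{1/2}}n\Big(n^H\sum_{k\in I}\sum_jc_{jk}^2\Big)^{1/2}\le C\varepsilon^2 .$$
Apply (3) to the admissible variable $F=V|V|$:
$$\|V\|_3^3=\mathbb E\big[K_nV|V|+2|V|(\Gamma_n+\mathcal E_n)\big]\le C\varepsilon\|V\|_3^2+C\varepsilon^2\|V\|_3 .$$
It follows that $\|V\|_3\le C\varepsilon$.

The piecewise linear interpolation $\widetilde V_n$ of the values $V_n(j/n)$ therefore satisfies
$$\mathbb E|\widetilde V_n(s)-\widetilde V_n(u)|^3\le C|s-u|^{3/2}.$$
By Kolmogorov's criterion, $(\widetilde V_n)$ is tight in $C[0,t]$. Moreover, $\sup_s|V_n(s)-\widetilde V_n(s)|$ is at most the modulus of continuity of $\widetilde V_n$ at scale $1/n$, so it tends to $0$ in probability. Hence (5) holds in the Skorohod space, and $\sup_{s\le t}|V_n(s)|$ is bounded in probability.

*Conclusion.* Let $V_n^{(r)}(s)$ denote $V_n(s)$ with power $r$ and $g=f^{(r)}$, which lies in $C_b^2$ for $r\le2q-1$. Expand $f'(M_j+u\Delta_j)$ about $M_j$, integrate against $\Delta_j\,(\nu(du)-du)$, and sum over $j$. Uniformly in $s\le t$,
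$$S_n^\nu(s)=f(B_{\lfloor ns\rfloor/n})-f(0)+\sum_{\substack{q\le r\le2q-1\\ r\text{ odd}}}a_r\,n^{-(r-q)H}V_n^{(r)}(s)+O\Big(\sum_{j<N}|\Delta_j|^{2q+1}\Big).$$
The sum in the remainder has mean $O(n^{-H})$. The terms with $r>q$ tend to $0$ uniformly in probability, and $f(B_{\lfloor ns\rfloor/n})\to f(B_s)$ uniformly almost surely. Applying (5) to the term $r=q$ completes the proof. $\blacksquare$

## References

1. G. Binotto, I. Nourdin and D. Nualart, *Weak symmetric integrals with respect to the fractional Brownian motion*, Ann. Probab. 46 (2018). arXiv:1606.04046.
2. M. Gradinaru, I. Nourdin, F. Russo and P. Vallois, *m-order integrals and generalized Itô's formula; the case of a fractional Brownian motion with any Hurst index*, Ann. Inst. H. Poincaré Probab. Statist. 41 (2005), 781–806.
3. D. Harnett, A. Jaramillo and D. Nualart, *Symmetric stochastic integrals with respect to a class of self-similar Gaussian processes*, J. Theoret. Probab. 32 (2019). arXiv:1706.03890.
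4. D. Harnett and D. Nualart, *On Simpson's rule and fractional Brownian motion with H = 1/10*, J. Theoret. Probab. 28 (2015), 1651–1688. arXiv:1304.7172.
5. Y. Liu and S. Tindel, *Discrete rough paths and limit theorems*. arXiv:1707.01783.
6. I. Nourdin and D. Nualart, *Central limit theorems for multiple Skorohod integrals*, J. Theoret. Probab. 23 (2010). arXiv:0707.3448.
7. I. Nourdin, D. Nualart and G. Peccati, *Quantitative stable limit theorems on the Wiener space*, Ann. Probab. 44 (2016). arXiv:1305.3899.
8. I. Nourdin, A. Réveillac and J. Swanson, *The weak Stratonovich integral with respect to fractional Brownian motion with Hurst parameter 1/6*, Electron. J. Probab. 15 (2010). arXiv:1006.4238.
9. D. Nualart and N. Yoshida, *Asymptotic expansion of Skorohod integrals*. arXiv:1801.00120.
10. D. Nualart and R. Zeineddine, *Symmetric weighted odd-power variations of fractional Brownian motion and applications*. arXiv:1711.04085.
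11. D. Nualart and H. Zhou, *Total variation estimates in the Breuer–Major theorem*. arXiv:1807.09707.
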